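\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\last}{last}

\title{Well-founded trees and Lipschitz retracts containing two given points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\'ajek and Quilis constructed a complete metric space with two points that lie in no separable Lipschitz retract. For each infinite cardinal $\Lambda$ they also constructed a second space, which fails the Lipschitz retraction property at density $\Lambda$. We obtain both results from one short argument, in which two points suffice for every $\Lambda$. The space consists of two copies of a well-founded tree that approach each other. Independently, we give a short proof for the original space of the separable case.
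\end{abstract}

\maketitle

\section{Introduction}

This note concerns metric spaces in which a small set cannot be enlarged to a small Lipschitz retract. A subset $S$ of a metric space $M$ is a \emph{Lipschitz retract} if some Lipschitz map from $M$ onto $S$ fixes every point of $S$. Let $\Lambda$ be an infinite cardinal. Following \cite{HQ22}, $M$ has the \emph{Lipschitz RP$(\Lambda,\Lambda)$} if each subset of density $\Lambda$ lies in a Lipschitz retract of density $\Lambda$. For $\Lambda=\aleph_0$ this is the \emph{Lipschitz SRP}, a metric counterpart of the Separable Complementation Property of Banach spaces.

H\'ajek and Quilis showed that these properties can fail. Their main theorem \cite[Theorem 3.7]{HQ22} gives a complete metric space with two points $0,1$ that lie in no separable Lipschitz retract. It rests on a long analysis of Lipschitz maps between nowhere dense subsets of $[0,1]$. A different construction \cite[Theorem 4.3]{HQ22} fails the Lipschitz RP$(\Lambda,\Lambda)$ for a given $\Lambda$. It uses $\Lambda$ distinguished points, and the authors could not reduce these to finitely many \cite[Remark 4.4]{HQ22}. In \cite{HQ23} they iterated a variant of the first construction to exclude all separable Lipschitz retracts except singletons. We do not reprove that later result.

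There are also earlier topological examples. Banakh, Vovk and W\'ojcik \cite{BVW08,BVW11} built connected complete metric spaces with two points that lie in no separable connected subset. Retracts of connected spaces are connected, so this already gives the existence statement in the separable case, even for continuous retractions. Their basic example links continuum many connected pieces, indexed by an interval, and the resulting lower bound on density is the continuum. Trnkov\'a \cite{Trn72} used Cook's continuum to represent the category of graphs by connected metric spaces and non-constant continuous maps. Applied to rigid graphs, this gives arbitrarily large metric spaces with only trivial retracts.

Our space has just two connected pieces, both of them trees, and the proof is the same for all cardinals. It combines two known ideas. The first is that a Lipschitz map cannot greatly widen a narrow gap between two connected pieces; this is used in \cite[Section 4]{HQ22}. The second is the classical fact that an order preserving map between well-founded trees cannot lower rank (see \cite[Section 2.E]{Kec95}). Neither is quoted as a result: each takes a few lines below.

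In section 2 we construct the space and prove Theorem \ref{main}, which contains both existence theorems of \cite{HQ22}. We then check that the additional features of the first example of \cite{HQ22} are retained. Section 3 is independent of section 2, and proves \cite[Theorem 3.7]{HQ22} for the very space considered there.

\section{Metric space with no small Lipschitz retract containing two given points}

Throughout this section $\Lambda$ is an infinite cardinal and $\Lambda^+$ is its successor. For the separable case, read $\Lambda^+=\omega_1$.

\subsection{The tree of decreasing sequences}
A \emph{node} is a finite, strictly decreasing sequence of ordinals below $\Lambda^+$. The empty sequence $\emptyset$ is the \emph{root}, and $\last(s)$ denotes the last term of a nonempty node $s$. The \emph{children} of a node are the nodes obtained by appending one term to it.

Join each node to each of its children by an edge isometric to $[0,1]$, and let $(T,\rho)$ be the resulting tree with its path metric. It is complete, because a tail of any Cauchy sequence lies in the star of edges at a single node.

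Write $|x|=\rho(x,\emptyset)$, so that $|s|$ is the number of terms of a node $s$. Let $T_s$ be the set of points whose path to the root passes through $s$. The sets $T_s$ are connected. For each integer $n\geq 0$,
\begin{equation}\label{partition}
\text{the open sets } T_u\setminus\{u\},\ u\text{ a node with } |u|=n, \text{ partition } \{x\in T\colon |x|>n\}.
\end{equation}

\subsection{Construction of the metric space and proof of the theorem}
Give $T\times\mathbb{R}$ the metric $d\big((x,y),(x',y')\big)=\rho(x,x')+|y-y'|$, and put
$$g(x)=2^{-|x|-1},\qquad x^\pm=(x,\pm g(x)),\qquad M=\{x^+\colon x\in T\}\cup\{x^-\colon x\in T\}.$$
We call these two sets the upper and the lower \emph{sheet}. They are graphs of continuous functions on $T$, hence connected and closed. In particular $M$ is complete, and its density is $\Lambda^+$. The two distinguished points are $0=\emptyset^-$ and $1=\emptyset^+$.

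\begin{theorem}\label{main}
If $R\colon M\to M$ is Lipschitz and fixes $0$ and $1$, then $\dens R(M)>\Lambda$. Hence no subset of $M$ of density at most $\Lambda$ containing $0$ and $1$ is a Lipschitz retract of $M$. In particular, $M$ fails the Lipschitz SRP and the Lipschitz RP$(\Lambda,\Lambda)$.
\end{theorem}

\begin{proof}
The sheets are connected and the second coordinate never vanishes on $M$. Since $R$ fixes a point of each sheet, it maps each sheet into itself. Thus $R(x^+)=\varphi(x)^+$ for a continuous map $\varphi\colon T\to T$. Choose $m\in\mathbb{N}$ such that $R$ is $2^{m-1}$-Lipschitz. As $R(x^-)$ has negative second coordinate,
$$g(\varphi(x))<d\big(R(x^+),R(x^-)\big)\leq 2^{m}g(x),\qquad\text{that is,}\qquad |\varphi(x)|>|x|-m.$$

Let $s$ be a node with $|s|>m$. The set $\varphi(T_s)$ is connected and lies in $\{x\colon |x|>|s|-m\}$. By \eqref{partition} there is a unique node $s^*$ with
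$$|s^*|=|s|-m\qquad\text{and}\qquad \varphi(T_s)\subset T_{s^*}\setminus\{s^*\}.$$
If $t$ is a child of $s$, then $|t^*|=|s^*|+1$ and $\varphi(t)\in T_{t^*}\cap T_{s^*}$, so $t^*$ is a child of $s^*$.

We claim that $\last(s^*)\geq\last(s)$ whenever $|s|>m$. Otherwise, take a counterexample $s$ for which $\last(s)$ is least. Appending $\last(s^*)$ to $s$ gives a child $t$ of $s$, and
$$\last(t^*)<\last(s^*)=\last(t)<\last(s).$$
So $t$ is a smaller counterexample, which proves the claim.

Given $\alpha<\Lambda^+$, apply the claim to $s=(\alpha+m,\dots,\alpha+1,\alpha)$. Then $s^*=(\beta)$ for some $\beta\geq\alpha$. Since $\Lambda^+$ is regular, $\Lambda^+$ different ordinals $\beta$ arise in this way. Therefore $R(M)$ meets $\Lambda^+$ of the pairwise disjoint open sets $\big(T_{(\beta)}\setminus\{(\beta)\}\big)\times\mathbb{R}$, and $\dens R(M)\geq\Lambda^+$.
\end{proof}

\subsection{Further properties of the example}
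It is noted in \cite[Remarks 3.8 and 4.4]{HQ22} that the first example there is bi-Lipschitz equivalent to a subset of a Hilbert space, and that its Lipschitz free space is $1$-Plichko. Neither property plays a role in Theorem \ref{main}, but our construction provides both.

\begin{remark}
The proof used $\rho$ only through its topology, so we may replace $\rho$ by any complete metric inducing that topology. For instance, identify the nodes with an orthonormal basis of a Hilbert space and the edges with the corresponding segments. The norm metric is then bi-Lipschitz equivalent to $\min\{\rho,1\}$. Thus the theorem also holds for a closed bounded subset of a Hilbert space.
\end{remark}

We return to the metric $d$. Let $\mathcal{F}(M)$ be the Lipschitz free space with base point $0$, and let $\delta\colon M\to\mathcal{F}(M)$ be the canonical isometry. We use the theorem of Kubi\'s \cite{Kub09} that a Banach space is $1$-Plichko if and only if it has a commutative $1$-projectional skeleton. The interpolation below follows the idea of \cite[Remark 3.8]{HQ22}.

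\begin{proposition}
The space $\mathcal{F}(M)$ is $1$-Plichko.
\end{proposition}

\begin{proof}
For $z\in T$, let $\mu(z,\cdot)\colon[-g(z),g(z)]\to\mathcal{F}(M)$ be the affine isometry with $\mu(z,\pm g(z))=\delta(z^\pm)$. Consider the subtrees $A$ of $T$ that consist of the root and countably many whole edges. Put $M_A=M\cap(A\times\mathbb{R})$, and let $r_A(x)$ be the last point of $A$ on the path from the root to $x$. Define
$$F_A\colon M\to\mathcal{F}(M_A),\qquad F_A(x,y)=\mu(r_A(x),y).$$
This map agrees with $\delta$ on $M_A$. To see that it is $1$-Lipschitz, take $p=(x,y)$ and $p'=(x',y')$ in $M$, and put $z=r_A(x)$, $z'=r_A(x')$.

If $z=z'$, then $\|F_A(p)-F_A(p')\|=|y-y'|$. If $z\neq z'$, then $\rho(x,x')=\rho(x,z)+\rho(z,z')+\rho(z',x')$. Let $q,q'$ be the points over $z,z'$ in the sheets of $p,p'$ respectively. Since $g$ is $\frac12$-Lipschitz,
$$a:=\|F_A(p)-\delta(q)\|=g(z)-g(x)\leq\tfrac12\rho(x,z),$$
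and the same holds for the corresponding number $a'$. Hence
$$\|F_A(p)-F_A(p')\|\leq a+d(q,q')+a'\leq \rho(z,z')+|y-y'|+2a+2a'\leq d(p,p').$$

So $F_A$ linearizes to a norm one projection $P_A$ onto the separable space $\mathcal{F}(M_A)$. As $\mu$ is affine in $y$, we have $P_A\mu(z,y)=\mu(r_A(z),y)$. Together with $r_Ar_B=r_{A\cap B}$, this gives $P_AP_B=P_{A\cap B}$. Every element of $\mathcal{F}(M)$ lies in some $\mathcal{F}(M_A)$. If $A$ is the union of an increasing sequence $(A_n)$, then $\bigcup_n\mathcal{F}(M_{A_n})$ is dense in $\mathcal{F}(M_A)$. Thus $(P_A)_A$ is a commutative $1$-projectional skeleton.
\end{proof}

\section{The original example of H\'ajek and Quilis}

We now treat the space of \cite[Section 3]{HQ22} itself. As in that paper, we diagonalize over gap lengths and ask which gaps of the domain can jump over the gaps of the target. A count of total length replaces the rest of their analysis.

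\subsection{The space}
Fix $0<\varepsilon_0<1/2$ and an enumeration $(q_n)$ of $\mathbb{Q}\cap[0,1]$ with $q_1<1$. Let $\Gamma$ be the set of decreasing sequences $\gamma=(\gamma_i)$ of positive numbers with $\sum_i\gamma_i\leq1-\varepsilon_0$ and $q_1+\gamma_1<1$. For $\gamma\in\Gamma$, define the \emph{gaps} $C_i^\gamma=(q_{n_i},q_{n_i}+\gamma_i)$ recursively. Here $n_i$ is the least index for which this interval lies in $(0,1)$ and misses the earlier gaps; if there is no such index, $C^\gamma_i=\emptyset$. Put $L_\gamma=[0,1]\setminus\bigcup_iC_i^\gamma$.

The compact set $L_\gamma$ is nowhere dense. Indeed, if some $q_n$ were in its interior, then $n_i$ would exist and be at most $n$ for all large $i$. This is impossible, because disjoint gaps have different left endpoints.

Let $N$ be the disjoint union of the sets $L_\gamma$, with all copies of $0$ identified and all copies of $1$ identified. Each $L_\gamma$ keeps its metric. Points $s\in L_\gamma$ and $t\in L_\xi$ with $\gamma\neq\xi$ are at distance $\min\{s+t,\,2-s-t\}$. The natural map $h\colon N\to[0,1]$ is $1$-Lipschitz.

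\subsection{Non-existence of separable Lipschitz retracts containing $0$ and $1$}
We use the following consequence of the intermediate value theorem twice. If $f$ is a continuous real function on a compact interval, then every compact interval in its range is the exact image of a compact subinterval.

\begin{theorem}[{\cite[Theorem 3.7]{HQ22}}]
No separable subset of $N$ containing $0$ and $1$ is a Lipschitz retract of $N$.
\end{theorem}

\begin{proof}
Suppose that $R\colon N\to N$ is $K$-Lipschitz, fixes $0$ and $1$, and has separable range. The sets $L_\xi\setminus\{0,1\}$ are open and pairwise disjoint in $N$, so $R(N)\subset\bigcup_{n\geq1} L_{\xi^n}$ for some sequence $(\xi^n)$ in $\Gamma$.

For each $n$ there is $\eta_n>0$ such that every subinterval of $[0,1]$ of length $\frac1{4(n+1)}$ contains a closed interval of length $\eta_n$ missing $L_{\xi^n}$. To find it, cut $[0,1]$ into finitely many intervals shorter than $\frac1{8(n+1)}$ and use nowhere density in each. Choose $\gamma\in\Gamma$ so small that
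$$K\sum_i\gamma_i<\tfrac14\qquad\text{and}\qquad K\gamma_{n+1}<\eta_n\quad\text{for all } n.$$
Extend $h\circ R|_{L_\gamma}$ affinely across the gaps to a $K$-Lipschitz map $f\colon[0,1]\to[0,1]$. Since $f$ fixes $0$ and $1$, there is a compact interval $I$ with $f(I)=[\frac14,\frac34]$.

All gaps of $L_\gamma$ are shorter than $\frac1{4K}$. So any two points of $L_\gamma\cap I$ are joined by a finite chain in $L_\gamma\cap I$ with steps shorter than $\frac1{2K}$. On the other hand, points of $h^{-1}([\frac14,\frac34])$ lying in different sets $L_\xi$ are at distance at least $\frac12$. Hence $R$ maps $L_\gamma\cap I$ into a single $L_{\xi^n}$, and so $f(L_\gamma\cap I)\subset L_{\xi^n}$.

The intervals $f(C_1^\gamma),\dots,f(C_n^\gamma)$ have total length less than $\frac14$. Their complement in $[\frac14,\frac34]$ has at most $n+1$ components, so it contains an interval of length $\frac1{4(n+1)}$. Inside it, take a closed interval $J$ of length $\eta_n$ missing $L_{\xi^n}$, and choose an interval $I'\subset I$ with $f(I')=J$. Then $I'$ misses $L_\gamma$, so it lies in a single gap $C_i^\gamma$. By the choice of $J$ we have $i>n$. Therefore $\eta_n\leq K\gamma_i\leq K\gamma_{n+1}<\eta_n$, a contradiction.
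\end{proof}

\end{document}
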